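\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ml}{\mathsf{m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Sharp Log-Concavity Threshold\\ for the Superdiffusive Elephant Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}\footnotetext{\textbf{Keywords.} Elephant random
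walk; superdiffusive regime; log-concavity; sharp threshold; Mittag-Leffler law.
\textbf{2020 Mathematics Subject Classification.} 60G50, 60E05.}}

\begin{abstract}
Consider the Elephant Random Walk $(S_n)$ with memory parameter $p\in(3/4,1)$
and first step $+1$. Put $a=2p-1$ and let $f_a$ be the density of
$\lim S_n/n^a$. This density is known to be log-concave for $a\le0.618$ and not
log-concave for $a\ge0.918$. Trinas and Valle introduced a threshold
$a_{\rm ev}$ for the eventual log-concavity of the law of $S_n$ and a threshold
$a_\star$ for the failure of log-concavity of $f_a$. They left open what happens
between the two thresholds and at them. We prove that there is exactly one
transition: for some $a_c\in(5/7,\,0.80399]$,
\begin{align*}
 f_a\text{ is log-concave}&\iff a\le a_c,\\
 \text{the law of $S_n$ is eventually log-concave}&\iff a<a_c .
\end{align*}
In particular $a_{\rm ev}=a_\star$. The main step is a monotonicity principle in
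the memory parameter. We express $\partial_af_a$ through fractional integrals of
$f_a$ and a remainder, and we show that all the terms have the same sign at a
point of the negative half-line where log-concavity is about to fail. Explicit
estimates exclude such points on the positive half-line.
\end{abstract}

\section{Introduction}

At each step the Elephant Random Walk (ERW) of Sch\"utz and Trimper \cite{ST}
recalls a uniformly chosen past increment, copies it with probability $p$ and
reverses it otherwise. We take the first step to be $+1$ and write $a=2p-1$. For
$a\in(1/2,1)$ the ratio $S_n/n^a$ has an almost sure non-Gaussian limit
$\mathcal L_a$; see \cite{BB,Bercu}. Gu\'erin, Laulin and Raschel
\cite[Theorems 1.3 and 1.4]{GLR} showed that $\mathcal L_a$ has a smooth positive
density $f_a$ and computed its moments recursively.

The study of the shape of $f_a$ began with Gu\'erin, Laulin, Raschel and Simon
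\cite{GLRS}. They proved that $f_a$ is always unimodal and that it is log-concave
for $a\le(\sqrt5-1)/2$. They also conjectured that, for every $a$, the
probability mass function (p.m.f.) of $S_n$ is log-concave for large $n$. Trinas
and Valle \cite{TV} refuted the conjecture. They defined
\begin{align*}
a_{\rm ev}&=\sup\{b:\text{the p.m.f. of $S_n$ is eventually log-concave for all }
 a\in(1/2,b)\},\\
a_\star&=\inf\{b:f_a\text{ is log-concave for no }a\in(b,1)\},
\end{align*}
and proved $a_{\rm ev}\le0.80399$ and $a_{\rm ev}\le a_\star<0.918$. Their
results leave room for an intermediate regime between the two thresholds, and do
not say whether log-concavity of $f_a$, once lost, can come back at a larger
value of $a$. The behaviour at the thresholds is also left open there.

We answer these questions. Theorem~\ref{thm:main} gives
\[
 \tfrac57<a_{\rm ev}=a_\star=:a_c\le0.80399
\]
and describes every value of the parameter. Below $a_c$, the density and all late
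p.m.f.'s are log-concave. At $a_c$ the density is log-concave but no late p.m.f.
is. Above $a_c$ neither is. We do not obtain a closed form for $a_c$; numerically
it is close to $0.8038$.

Two sharp thresholds of a related kind are known. Pemmasani \cite{Pem} found the
threshold for bimodality of the limit when the first step is fair. Ferreira and
Simon \cite{FS} found the threshold $0.7716\ldots$ for log-concavity of the
Mittag-Leffler density. Both are decided by derivatives at the origin. For $f_a$
there is neither a symmetry nor a boundary to fix the point where log-concavity
first fails, and our argument does not locate it.

Instead we differentiate in the parameter. Suppose that $f_a$ is log-concave and
that $(\log f_a)''$ vanishes at some $x_0\le0$. Then an exponential tilt of $f_a$
has a degenerate maximum at $x_0$, and this fixes the signs of various fractional
integrals and derivatives at that point. We write $f_a$ as a scale mixture of
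Mittag-Leffler densities. The $a$-derivative of the Mittag-Leffler kernel is a
combination of those same fractional operators. The $a$-derivative of the mixing
density is treated by a concavity estimate and by Kwa\'snicki's theorem on
bell-shaped functions \cite{Kwa}. It follows that a slightly stronger memory
always destroys log-concavity at $x_0$.

The mixture is a conformal-map form of the explicit moment generating series in
\cite[Proposition 3.2]{GLRS}. Related inverse Abelian integrals appear in
\cite{CPS} for P\'olya urns, and Schwarz--Christoffel maps are applied to the ERW
in \cite{GR}. We take the difference recurrences from \cite{TV}, and the idea of
counting their sign changes on half a row from \cite{Pem}. We do not use the
sequence of finite-time thresholds announced without proof in
\cite[Remark 2.3]{GLRS}. The numerical inputs to the proof are listed in
Remark~\ref{rem:inputs}.

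\section{The ERW and the shape of its rows}

It is convenient to parametrize the model by $\beta\in(0,1/2)$, where
\[
 \alpha:=1/a=1+2\beta .
\]
Thus $\beta$ decreases as the memory grows, and $\beta=1/5$ means $a=5/7$. Let
$u_{n,k}=\Pp(S_n=2k-n)$. We call $(u_{n,k})_{1\le k\le n}$ the $n$th \emph{row}.
With $U_{n,k}=\alpha^{n-1}(n-1)!\,u_{n,k}$ and $\nabla U_{n,k}=U_{n,k}-U_{n,k-1}$,
the recurrences of \cite{TV} read, for every $\nu\ge0$,
\begin{equation}\label{eq:rec}
 \nabla^\nu U_{n+1,k}=\big((1+\beta)n-k\big)\nabla^\nu U_{n,k}
 +(\beta n+k-1-\nu)\nabla^\nu U_{n,k-1}.
\end{equation}
When $\beta n\ge\nu+1$, the two coefficients are nonnegative for
$1\le k\le n+\nu+1$, and their sum is $\alpha n-1-\nu$. Hence
$\max_k|\nabla^\nu u_{n,k}|=O(n^{-(\nu+1)a})$. As in \cite{TV,Pem}, linear
interpolation, the Arzel\`a--Ascoli theorem and weak convergence then give
\begin{equation}\label{eq:llt}
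 (n^a/2)^{\nu+1}\nabla^\nu u_{n,k}\to f_a^{(\nu)}(x)
 \qquad\text{whenever }(2k-n)/n^a\to x .
\end{equation}
All derivatives of $f_a$ vanish at infinity, because its Fourier transform decays
faster than any power \cite{GLR}.

Put $R_{n,k}=u_{n,k}/u_{n,k-1}$, so that $R_{n,1}=\infty$ and $R_{n,n+1}=0$. An
\emph{ascent} is a pair $R_{n,k}<R_{n,k+1}$. A row is log-concave when it has no
ascent. The propagation of log-concavity in the next lemma goes back to
\cite[Proposition 2.2]{GLRS}.

\begin{lemma}\label{lem:ascents}
{\rm(i)} If $\beta n>1$ and row $n$ is log-concave, then so is every later row,
and some later row is strictly log-concave.

{\rm(ii)} There are $c,C>0$, locally uniform in $\beta$, such that for large $n$
both members of any ascent of row $n$ lie in $[1+2cn^{-a},\,1+2Cn^{-a}]$.
\end{lemma}

\begin{proof}
Let $\beta n>1$, $A_k=(1+\beta)n-k$ and $B_k=\beta n+k-1$. Write $R_k$ and $R_k'$
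for the ratios of rows $n$ and $n+1$. For $2\le k\le n+1$,
\[
 R_k'=\frac{A_kR_k+B_k}{A_{k-1}+B_{k-1}/R_{k-1}}
\]
is strictly increasing in $R_{k-1}$ and in $R_k$. When both equal $r$, its value
is $\phi_k(r)=rD_k/D_{k-1}$, where $D_k=A_kr+B_k$. Since $D_k$ is positive and
affine in $k$, we have $\phi_{k+1}\le\phi_k$. So if $R_{k-1}\ge R_k\ge R_{k+1}$,
then
\[
 R_{k+1}'\le\phi_{k+1}(R_k)\le\phi_k(R_k)\le R_k',
\]
and equality forces $R_{k-1}=R_k=R_{k+1}$. Log-concavity is therefore preserved,
and runs of equal ratios get shorter at each step. This proves (i).

The numbers $\sigma_n=1/R_{n,n}$ satisfy $\sigma_1=0$ and
$(1+\beta)\sigma_{n+1}=\beta+(1+\beta-1/n)\sigma_n$. By induction,
\begin{equation}\label{eq:edge}
 u_{n,n-1}/u_{n,n}<\beta n/2 .
\end{equation}
With \eqref{eq:rec} for $\nu=1$, this shows that row $n$ is strictly increasing
while $\beta n<2$. Start at a time with $1<\beta n<2$. Let $m_n$ and $M_n$ be the
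least and greatest members of ascents of row $n$, if there are any; initially
$m_n>1$. If $R_k'<R_{k+1}'$, then $(R_{k-1},R_k)$ or $(R_k,R_{k+1})$ is an
ascent. In both cases $R_{k-1},R_k\ge m_n$ and $R_k,R_{k+1}\le M_n$. Hence
$\phi_k(m_n)\le R_k'<R_{k+1}'\le\phi_{k+1}(M_n)$. For $r\ge1$ we have
$\alpha n-1\le D_k\le r\alpha n$, and
\[
 \phi_k(r)-1=(r-1)\Big(1-\frac r{D_{k-1}}\Big),\qquad
 1-\frac1{\phi_k(r)}=\Big(1-\frac1r\Big)\Big(1-\frac1{D_k}\Big).
\]
Thus $M_{n+1}-1\le(1-\frac an)(M_n-1)$ and
$1-\frac1{m_{n+1}}\ge(1-\frac a{n-a})(1-\frac1{m_n})$, which gives (ii).
\end{proof}

\begin{lemma}\label{lem:nine}
For $\beta\ge1/5$, every row from the ninth on is log-concave.
\end{lemma}

\begin{proof}
Use \eqref{eq:rec} to expand $U_{9,k}^2-U_{9,k-1}U_{9,k+1}$, for $2\le k\le8$, in
powers of $5\beta-1$. All the coefficients of these seven polynomials are
positive. (At $\beta=1/5$ the ratios $R_{9,2},\dots,R_{9,9}$ begin $2.223$,
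$1.665$, $1.523$, $1.482$, $1.474$, $1.470$, $1.429$, $1.226$.) Now apply
Lemma~\ref{lem:ascents}(i).
\end{proof}

\begin{lemma}\label{lem:signs}
Let $\beta\le1/5$ and $\nu\in\{2,3\}$. Suppose that
$f_a^{(\nu)}(0)>0>f_a^{(\nu)}(x_*)$ for some $x_*>0$. Then $f_a'$, $f_a''$ and
$f_a'''$ are not all positive at any point of $[x_*,\infty)$.
\end{lemma}

\begin{proof}
Let $d_{n,k}$ be either $\nabla^\nu U_{n,k}$ or its symmetrization
$\nabla^\nu U_{n,k}+\nabla^\nu U_{n,n+\nu-k}$. Both satisfy \eqref{eq:rec}. We
follow the right half $(n+\nu)/2\le k\le n+\nu$. At $n=3$ it has $\nu+1$ entries,
and by \eqref{eq:edge} their signs form the alternating word $\pi=(+,-,\dots)$.

By induction, $(-1)^id_{n,n+i}>0$ whenever $\beta n-1<i\le\nu$. Indeed, for such
$i$ both terms of
\[
 d_{n+1,n+1+i}=(\beta n-1-i)d_{n,n+1+i}+\big((1+\beta)n+i-\nu\big)d_{n,n+i}
\]
have sign $(-1)^i$, the second strictly. These are the only entries of the right
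half for which \eqref{eq:rec} has a negative coefficient. So every nonzero entry
has the sign of one of its two parents. Apart from a possible central entry, the
sign word of the new right half is thus a subword of the old one.

In the symmetrized array a central entry has two equal parents, so it is no
exception. Suppose that some central entry is negative. Then all later sign words
are subwords of $\pi$ with its first letter removed. Let
$g(x)=f_a(x)+(-1)^\nu f_a(-x)$. By \eqref{eq:llt} and $g^{(\nu)}(0)>0$, the sign
word of $g^{(\nu)}$ on $[0,\infty)$ is $(+)$ if $\nu=2$, and a subword of $(+,-)$
if $\nu=3$. In the second case $g''(0)=g''(\infty)=0$. So in both cases $g$ is
convex on $[0,\infty)$, tends to $0$, and has $g'(0)=0$ or $g(0)=0$. This forces
$g=0$, which is absurd.

The central entries are therefore nonnegative. Hence the sign words of the
unsymmetrized array remain subwords of $\pi$, and so is that of $f_a^{(\nu)}$ on
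$[0,\infty)$. If $f_a',f_a'',f_a'''$ were positive at $x\ge x_*$, we would get
$f_a''\ge0$ on $[x,\infty)$. This contradicts $f_a'(\infty)=0$.
\end{proof}

\section{The integral representation of the limiting density}

Assume $\beta<1/3$. A dot denotes a derivative in $\beta$, and $\Hh$ is the upper
half-plane. Set
\[
 \mu=\frac1{1+\beta},\quad \eta=\pi\beta\mu,\quad
 u_*=\frac1{2\cos\pi\beta}<1,\quad v_0=u_*e^{i\pi\beta},\quad
 w_0=v_0^\mu=z_0e^{i\eta}.
\]
Let $V(y)=\mathrm B^{-1}\int_0^yt^\beta(1-t)^\beta dt$, with $\mathrm B$ chosen
so that $V(1)=1$. This Schwarz--Christoffel map sends $\Hh$ onto the domain above
the broken line formed by $[0,1]$ and the rays $-e^{i\pi\beta}\mathbb R_+$ and
$1+e^{-i\pi\beta}\mathbb R_+$. The two rays, extended backwards, meet at
$v_0=1-\bar v_0$. The function $b(w)=V^{-1}(w^{1+\beta})$ maps $\Hh$ into itself
and extends by reflection to $\mathbb C\setminus[1,\infty)$, with $b(0)=0$ and
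$b(1)=1$. Define
\[
 \Psi(w)=-(1+\beta)\log(1-b(w)),\qquad
 \omega(\xi)=\frac\mu\pi\frac d{d\xi}\Im\Psi(w_0\xi^\mu),\quad 0<\xi\le1 .
\]
Let $\ml(y)=\sum_j(-y)^j/(j!\,\Gamma(1-a-aj))$, $y\ge0$, be the Mittag-Leffler
density. Its moments are $j!/\Gamma(1+aj)$, and its derivatives decay faster than
exponentially. Put
\[
 k_x(\zeta)=\zeta^{-a}\ml(x\zeta^{-a}),\qquad
 \cK g(x)=\int_0^1k_x(1-\xi)g(\xi)\,d\xi,\qquad
 \cC_n[g]=\frac1{2\pi i}\int(\xi-1)^{-n}dg(\xi).
\]
The last integral runs from $0$ back to $0$, once counterclockwise around $1$. In
particular $\cC_n[\xi^M]=n\binom Mn$.

\begin{proposition}\label{prop:rep}
There is $\rho>0$, continuous in $\beta$, such that $F(x)=\rho f_a(\rho x)$
satisfies
\[
 F(-x)=\cK\omega(x),\qquad x\ge0 .
\]
The function $F$ is entire, and its derivatives decay faster than exponentially
on $\mathbb R$. The functions $F^{(j)}$ and $\dot F^{(j)}$ are jointly continuous
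in $(\beta,x)$. With $n=a(j+1)$,
\begin{equation}\label{eq:taylor0}
 F^{(j)}(0)=\frac\mu\pi\Gamma(n)\Im\cC_n[\Psi(w_0\xi^\mu)].
\end{equation}
\end{proposition}

\begin{proof}
By \cite[Theorem 1.4]{GLR} and \cite[Section 3.1]{GLRS},
$\mathbb E\mathcal L_a^j=j!\,m_j/\Gamma(1+aj)$, where $M(x)=\sum m_jx^j$ is the
unique power series $1+x+\cdots$ with
\begin{equation}\label{eq:ode}
 M(x)+axM'(x)=pM(x)^2+(1-p)M(x)M(-x).
\end{equation}
The function $\Phi(z)=V^{-1}(v_0+\bar v_0z^\alpha)$ maps $\Hh$ into itself and is
real on $\mathbb R\setminus(-1,1)$. After reflection it satisfies
$\Phi(-z)=1-\Phi(z)$. Hence $\Phi(z)=(\rho z+1)/2+O(1/z)$, where
$\rho=2(\alpha\mathrm Bu_*)^a$. Let $G=\Phi'/(\Phi-1)$, so that
$\Phi'/\Phi=-G(-z)$. Since $\Phi'\Phi^\beta(\Phi-1)^\beta$ is a multiple of
$z^{2\beta}$,
\[
 G'(z)/G(z)=2\beta/z-(1+\beta)G(z)+\beta G(-z).
\]
This is \eqref{eq:ode} for $x^{-1}G(1/x)=1+x/\rho+\cdots$. Therefore
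$G(z)=\sum m_j\rho^{-j}z^{-j-1}$.

Let $H(t)=\pi^{-1}\arg(\Phi(t+i0)-1)$. It equals $1$ for $t<-1$ and $0$ for
$t>1$. For $t=(1-\xi)^a$,
\[
 1-H(-t)=\tfrac\mu\pi\Im\Psi(w_0\xi^\mu),\qquad
 1-H(t)=\tfrac1\pi\arg b(w_0\xi^\mu).
\]
Both are power series in $\xi^\mu$ of radius at least $1/z_0>1$, so $H$ has
bounded variation. By the exponential representation of Pick functions
\cite{Don}, $G$ is the Cauchy transform of $-dH$. Thus the multiplicative
convolution of $-dH$ with $\ml$ has the moments of $\mathcal L_a/\rho$. It has
all exponential moments, so it is the law of $\mathcal L_a/\rho$. This gives the
formula for $F(-x)$, a similar formula for $F(x)$, and the decay.

Next,
$\cK(M\xi^{M-1})(x)=\sum_j\Gamma(n)\cC_n[\xi^M](-x)^j/j!$, with $n=a(j+1)$. A
thin contour gives $|\cC_n[\xi^M]|\le C_\epsilon^{n+1}(1+\epsilon)^M$ for any
$\epsilon>0$. So we may sum term by term for all complex $x$, and differentiate
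the sums in $\beta$. On each half-line, $F$ is thus the restriction of an entire
function. The two entire functions agree because $F$ is smooth at $0$.
\end{proof}

Analyticity and joint continuity are also proved in \cite{Pem}. From now on
$\beta\le1/5$, unless stated otherwise. We show that $\Psi$ is close to
$-\log(1-w)$.

Let $\|\cdot\|$ denote the sum of the moduli of the Taylor coefficients at $0$.
Let $\cP$ be the class of Pick functions on $\mathbb C\setminus[1,\infty)$ that
vanish at $0$ and are finite at $1$. By \cite{Don}, these are the functions
\begin{equation}\label{eq:pick}
 g(w)=\int_{[0,1)}\frac{(1-t)w}{1-tw}\,\nu(dt),\qquad
 \nu\ge0,\quad \nu([0,1))=g(1)=\|g\| .
\end{equation}

\begin{lemma}\label{lem:P}
The function $P(w)=\Psi(w)+\log(1-w)$ belongs to $\cP$, and
$\varepsilon:=\|P\|\le0.645\beta^2$. Moreover, $\dot P$ is the sum of an element
of $\cP$ of norm at most $2.05\mu\beta$ and a series of norm at most
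$0.82\mu\beta$.
\end{lemma}

\begin{proof}
Let $k=(1+\beta)^2\mathrm B=\Gamma(2+\beta)^2/\Gamma(2+2\beta)$. Then
$0\le-\log k\le(\log\Gamma)''(2)\beta^2\le0.645\beta^2$. By \eqref{eq:pick},
$b(w)/w$ is a Pick function. So $\ell=\log(b/(b'(0)w))$ lies in $\cP$, as does
$1-e^{-t\ell}$ for $0<t\le1$. Since $b'(0)=(k\mu)^\mu$, we have
$\|\ell\|\le1.043\mu\beta\le0.174$.

By the definition of $b$, the derivative of $(1-b)^{1+\beta}$ is $-g$, where
$g=k(w/b)^\beta=g(0)e^{-\beta\ell}$. In particular $\int_0^1g=1$, and
\[
 e^{-P}=1+\cA g,\qquad\text{where}\quad
 \cA g(w):=\int_0^1\big(g(1-t+tw)-g(1-t)\big)dt .
\]
The operator $\cA$ preserves $\cP$, and $\cA w^m=(w+\dots+w^m)/(m+1)$. Hence
$P\in\cP$ and $P(1)=-\log k$.

The norm $N=\|\dot P\|$ is finite. Indeed, near $w=1$ we have
$1-b(w)=b((1-w^{1+\beta})^\mu)$, so $\dot P'=O(|1-w|^{-1/2})$ and Hardy's
inequality applies. Differentiating in $\beta$ gives
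$\dot b=\mu(1-b)(\log(1-b)+\dot P)$, and then
\[
 \dot P=e^P\cA\big(g\,(\Xi-c)\big),\qquad c=\int_0^1g\,\Xi,\qquad
 \Xi=\Xi_0+\Xi_1,
\]
\[
 \Xi_0=\ell+\beta\mu\sum_{j\ge1}\frac{b^j}{j(j+1)}\in\cP,\qquad
 \Xi_1=\beta\mu\frac{\dot P}w\Big((1-w)+\Big(\frac wb-1\Big)\Big).
\]
Here $\|\Xi_0\|\le2.043\mu\beta$, $|c|\le\|\Xi\|$ and $\|e^P\|\le1.027$. Also
$1\le g(0)\le1.036$, $\|g-g(0)\|\le0.036$ and $\|w/b-1\|\le0.381$. Since
$\|\cA(w^{m-1}-w^m)\|\le1/2$ and $\beta\mu\le1/6$, we get
$\|\cA\Xi_1\|\le0.881N/6$ and $\|\Xi_1\|\le2.381N/6$. Consequently
\[
 \|\dot P-\cA\Xi_0\|\le0.138\|\Xi_0\|+0.186N .
\]
This gives first $N\le2.86\mu\beta$ and then the stated bounds.
\end{proof}

\begin{lemma}\label{lem:taylor}
With $n=a(j+1)$,
\begin{equation}\label{eq:taylor}
 F^{(j)}(0)=\frac\mu\pi\Gamma(n)\big(\sin(2\pi\beta n)+\epsilon_j\big),\qquad
 |\epsilon_j|\le\frac{\tan\eta}\pi\Big(\frac{u_*}n\Big)^\mu+u_*\varepsilon .
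\end{equation}
More precisely, $\epsilon_j=\epsilon_j^0+\epsilon_j^1$, where, writing
$x=y^{1+\beta}/u_*$ and $P=\sum p_mw^m$,
\begin{equation}\label{eq:eps}
 \epsilon_j^0=\Im\int_0^\infty
 \frac{\sin\eta\;e^{-i\pi n}(1+x)^{-n}\,dy}{\pi(1+y)(e^{i\eta}+ye^{-i\eta})},
 \qquad
 \epsilon_j^1=n\sum_{m\ge1}p_m\binom{m\mu}n z_0^m\sin m\eta .
\end{equation}
\end{lemma}

\begin{proof}
Insert $\Psi=-\log(1-w)+P$ in \eqref{eq:taylor0}. The first term contributes
$\cC_n$ of $\frac1{2i}\log\frac{1-\bar w_0\xi^\mu}{1-w_0\xi^\mu}$. Expand the
contour until it wraps the negative axis. It crosses two simple poles, at
$\xi-1=e^{\pm2\pi i\beta}$, which give $\sin(2\pi\beta n)$. The two sides of the
axis give $\epsilon_j^0$, with $x=|\xi|$. The bound on $\epsilon_j^0$ follows
from $|e^{i\eta}+ye^{-i\eta}|\ge(1+y)\cos\eta$, $(1+y)^2\ge1+x$ and
\[
 \int_0^\infty(1+x)^{-n-1}dy
 =u_*^\mu\frac{\Gamma(1+\mu)\Gamma(n+1-\mu)}{\Gamma(n+1)}\le(u_*/n)^\mu .
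\]
The function $P(v^\mu)$ is a Pick function of $v$ that increases from $0$ to
$\varepsilon$ on $[0,1]$. It is therefore a positive mixture, of mass
$\varepsilon$, of the M\"obius maps $tv/(1-v+tv)$, $t>0$ \cite{Don}. These maps
preserve the circle $|v-v_0|=u_*$, which passes through their fixed points $0$
and $1$. With $v=v_0\xi$, this is the circle $|\xi-1|=1$. Along it, the total
variation of $P(v^\mu)$ is at most $2\pi u_*\varepsilon$. Taking it as the
contour gives $|\epsilon_j^1|\le u_*\varepsilon$.
\end{proof}

In particular $|\epsilon_1|\le\beta$, $|\epsilon_2|\le0.09$,
$|\epsilon_3|\le0.07$, and $|\epsilon_j|\le0.06$ for $j\ge4$. The first of these
bounds gives $F'(0)>0$.

\section{The explicit estimates}

\subsection{The variation of the mixing density}

Write $w=w_0\xi^\mu=ze^{i\eta}$, where $0\le z\le z_0$. In this subsection,
primes on real functions are derivatives in $z$ along this ray. Up to a positive
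constant, $\omega(\xi)=\xi^{\mu-1}W(w)$, where $W=\Im(w\,d\Psi/dw)/\Im w$. We
shall see that $W>0$. At fixed $\xi$,
\[
 \dot w=\mu w(\vartheta-\log w),\qquad \vartheta=\pi(\tan\pi\beta+i).
\]
Let $D$ be the differential in the $w$-plane and $\dot W$ the derivative at fixed
$w$. Define
\[
 X=z(\log W)',\qquad
 Y=D\log W[\dot w]+\frac{\dot W}W
 +\mu^2\int_0^1\Big(\frac{W(tw)}{W(w)}-1\Big)\frac{\varkappa(t)\,dt}{1-t},
\]
where $\varkappa(t)=(1+\beta)(1-t)/(1-t^{1+\beta})\in[1,\,1+\beta(1-t)]$.

Let $I^\delta$ be the Riemann--Liouville integral in $\xi$, based at $0$. Its
derivative at $\delta=0$ sends $\omega$ to
$(\log\xi-\Gamma'(1))\omega(\xi)+\int_0^1\frac{\omega(t\xi)-\omega(\xi)}{1-t}dt$.
Since $\dot\mu=-\mu^2$, it follows that
\begin{equation}\label{eq:XY}
 \partial_\xi(\xi\omega)=\mu(1+X)\omega,\qquad
 \dot\omega=(Y+\text{const})\,\omega
 -\mu^2\partial_\delta I^\delta\omega\big|_{\delta=0}.
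\end{equation}

\begin{lemma}\label{lem:Y}
{\rm(i)} $Y$ is a concave function of $\xi\in[0,1]$, with negative derivative at
$\xi=1$.

{\rm(ii)} If $0\le z_1<z_2\le z_0$ and $Y(z_1)<Y(z_2)$, then there are $K>0$ and
$c\in\mathbb R$ such that $Y-KX-c$ is nonnegative on $[z_1,z_2]$ and nonpositive
elsewhere.
\end{lemma}

\begin{proof}
Put $1-w=re^{-i\chi}$, $s=\sin\eta$, $L=\log(1/z)$ and $\bar r=1-0.69z$. For
$\beta\le1/5$,
\[
 z\le0.67,\quad \Re w\le0.6,\quad \eta\le30^\circ,\quad \chi\le38.6^\circ,\quad
 \max(1-z,0.48)\le r\le\bar r .
\]
Also $\beta\le0.4s$, $\varepsilon\le0.052s$, and $|1-tw|\ge r$ for $t\in[0,1]$.

\smallskip\noindent\emph{Step 1: the effect of $P$.}
For a series $g$, let $Z_g=r^2\Im(w\,dg/dw)/\Im w$. Then $W=r^{-2}e^\sigma$, with
$\sigma=\log(1+Z_P)$. For the integrand of \eqref{eq:pick},
\[
 Z_g=|T_t|^2\,(1-t)\Re\frac{1+tw}{1-tw}\ge0,\qquad T_t=\frac{1-w}{1-tw}.
\]
Let $\theta=(1-t)/(1-0.6t)$. By Leibniz' rule, $r^j|D^jZ_g|$ is at most the $j$th
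derivative at $x=0$ of
\[
 \Big(1+\frac{\theta x}{1-tx}\Big)^2\Big(\frac{2\theta}{1-tx}-1+t\Big),
\]
and the first factor majorizes $|T_t|^2$ in the same way. Maximizing over $t$, we
obtain the following bounds for $g\in\cP$ and $j=0,1,2,3$:
\begin{equation}\label{eq:maj}
\begin{gathered}
 r^j|D^jZ_g|\le(1.02,\,2.25,\,5.1,\,15)\|g\|,\qquad
 r^j|D^j\sigma|\le(1.02,\,2.25,\,5.25,\,16)\varepsilon,\\
 r^j\big|D^j|T_t|^2\big|\le(1,\,2,\,2.52)\quad(j\le2).
\end{gathered}
\end{equation}
Put $q_1=2.25+3.7z$ and $q_2=10.5+8.8z$. Since $X=\Re\frac{2w}{1-w}+z\sigma'$, we
have $X>0$ for $z>0$, and
\begin{equation}\label{eq:X}
 r^2X'\ge2\cos(\eta+2\chi)-\varepsilon q_1,\qquad
 r^3X''\ge4\cos(2\eta+3\chi)-\varepsilon q_2 .
\end{equation}

\smallskip\noindent\emph{Step 2: five terms.}
Write $Y=\mu(Y_1+\dots+Y_5)$, where
\[
 Y_1=\Re\frac{2\vartheta w}{1-w},\quad Y_2=\Re\frac{2w\log w}{w-1},\quad
 Y_3=\mu\int_0^1\frac{|T_t|^2-1}{1-t}\varkappa\,dt,\quad
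 Y_4=\frac{e^{-\sigma}Z_{\dot P}}\mu,
\]
\[
 Y_5=D\sigma[\dot w/\mu]
 +\mu\int_0^1|T_t|^2\,\frac{e^{\sigma(tw)-\sigma(w)}-1}{1-t}\varkappa\,dt .
\]
For the first term, differentiation gives
\[
 Y_1'=-\frac{2\pi\sin(2\chi-\beta\eta)}{r^2\cos\pi\beta},\qquad
 Y_1''=-\frac{4\pi\sin((1-\beta)\eta+3\chi)}{r^3\cos\pi\beta}.
\]

For the second, let
$\phi(z)=\frac{z\log z}{z-1}=\int_0^\infty\frac z{z+t}\frac{dt}{1+t}$. Rotating
the path of integration gives
$Y_2=2\int_0^\infty\frac z{z+t}\,\frac{(t+\cos\eta)\,dt}{1+2t\cos\eta+t^2}$. So
$Y_2^{(j)}/\phi^{(j)}$ lies in $[2\cos\eta,\,2.04]$ for every $j$.

For the third, the integral with $\varkappa$ replaced by $1$ equals
$J=\log r+(z-\cos\eta)\chi/s$. We have
\[
 J'=2(z-\cos\eta)/r^2+\chi/s,\qquad r^3J''/s=4s/r-r/s\le4z .
\]
To see the inequality, note that $s/r=\sin(\eta+\chi)$ increases with $\eta$, and
that at $\eta=\pi/6$ it reduces to $(\sqrt3z-1)^2\ge0$. The function $|T_t|^2$
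decreases in $z$ while $\eta+2\chi\le\pi/2$. Thus $Y_3\le\mu J$ and
$Y_3'\le\mu J'$ for $z\le0.55$. For all $z$,
\[
 |Y_3'|\le\int_0^1\frac{2\,dt}{|1-tw|^2}=\frac{2\chi}{r\sin\chi}\le\frac{2.2}r,
 \qquad Y_3''\le\frac{4zs}{r^3}+\frac{2.52\beta}{r^2}.
\]

For the fourth, note that $Z_{w^m}=c_mr^2z^{m-1}$ with $|c_m|\le m\min(m,1/s)$.
We have
\[
 |c_m|\,r^{j+1}(z^{m-1})^{(j)}\le(2,\,5,\,18)\qquad(j=0,1,2).
\]
Indeed, $r^2\le(1-z)^2+1.08zs^2$, and for $m\ge2$ the resulting bound is largest
at $s=1/m$ or $s=1/2$. It decreases in $m$ from $m=11$ on, so only finitely many
functions of $z\in[0,0.67]$ have to be maximized. Since $-2r\le(r^2)'\le0$ and
$(r^2)''=2$, we get $|Z_g|\le2\|g\|$, $|Z_g'|\le5\|g\|$ and
$|Z_g''|\le22\|g\|/r$ for any real series $g$. With Lemma~\ref{lem:P} and
\eqref{eq:maj},
\[
 |Y_4'|\le\beta(4.9/r+4.1),\qquad |Y_4''|\le\beta(12/r^2+18.1/r).
\]

For the fifth, $\dot w/\mu$ and its first two $z$-derivatives have moduli at most
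$z(3.5+L)$, $3.5+L$ and $1/z$. The quotient $(\sigma(w)-\sigma(tw))/(1-t)$ and
its first two derivatives have moduli at most $2.25\varepsilon z/r$,
$\varepsilon q_1/r^2$ and $\varepsilon q_2/r^3$. Hence
\[
 r|Y_5|\le\varepsilon z\big(2.25(3.5+L)+2.4\big),\qquad
 r^2|Y_5'|\le\varepsilon g_1,\qquad r^3|Y_5''|\le\varepsilon g_2,
\]
where $g_1=(3.5+L)q_1+2.4+8.5z$ and $g_2=(3.5+L)q_2+2.25/z+22+31z$.

\smallskip\noindent\emph{Step 3: concavity.}
The second derivative of $Y$ in $\xi$ has the sign of $Y''-\beta Y'/z$. Add the
bounds of Step 2, using $\sin(2\chi-\beta\eta)\le2zs/r$, $2\cot\eta\ge3.46$ and
$2\beta\cot\eta\ge0.63$. The result is
\[
 \frac{r^3}{\mu s}Y''\le\mathsf E_0-\mathsf A,\qquad
 \frac{r^3}{\mu s}\Big(Y''-\frac\beta zY'\Big)\le\mathsf E_1-\mathsf A,
\]
where
\begin{align*}
 \mathsf A&=\frac{4\pi}{\cos\pi\beta}
   \Big(\frac{\sin((1-\beta)\eta+3\chi)}s-\beta\Big),\\
 \mathsf E_0&=4z+5.9\bar r+7.3\bar r^2+0.052g_2-3.46(1/z-z-2L),\\
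 \mathsf E_1&=\mathsf E_0+\big(1.6\bar r^2+0.0104\bar rg_1
   -0.63(1-z)(L-1+z)\big)/z .
\end{align*}
The functions $\mathsf E_0,\mathsf E_1$ depend only on $z$. The angle in
$\mathsf A$ increases with $z$ and stays below $\pi$. So on each interval of
Table~\ref{tab} the minimum of $\mathsf A$ is taken at an endpoint, where
$\mathsf A$ depends only on $\beta$. The table shows that $Y$ is concave in $\xi$
and that $Y''<0$.

\begin{table}[ht]
\centering
\caption{Bounds valid for all $0<\beta\le1/5$.}\label{tab}
\smallskip
\begin{tabular}{ccccccc}
\toprule
$z$&$(0,0.1]$&$[0.1,0.14]$&$[0.14,0.18]$&$[0.18,0.2]$&$[0.2,0.5]$&$[0.5,z_0]$\\
\midrule
$\mathsf A\ge$&9.5&13.9&15.8&17.7&18.6&16.9\\
$\mathsf E_1\le$&7.6&13.2&15.4&16.0&16.8&15.7\\
$\mathsf E_0\le$&0&7.0&10.2&11.2&14.2&14.2\\
\bottomrule
\end{tabular}
\end{table}

At a fixed $z$, the bounds of Step 2 are functions of $\beta$ alone. They give
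\begin{equation}\label{eq:points}
 Y'(0.2)\le2.5\mu,\qquad Y'(0.35)\le-0.6\mu,\qquad
 Y(0.55)-Y(0)\le-0.4\mu\ \text{ if }\beta\ge0.15 .
\end{equation}
The extreme cases are $\beta=1/5$, $\beta\to0$ and $\beta=1/5$, respectively. For
the last inequality, integrate the bound on $Y_4'$. The second inequality
completes the proof of (i).

\smallskip\noindent\emph{Step 4: proof of (ii).}
Let $\hat z=z_0$ if $\beta\le0.15$, and $\hat z=0.55$ otherwise. On $[0,\hat z]$
we have $\eta+2\chi\le85.5^\circ$, so $X'>0$ by \eqref{eq:X}. Beyond $\hat z$ we
have $Y<Y(0)$ by \eqref{eq:points}. Concavity gives $Y(0)\le Y(z_1)<Y(z_2)$, so
$z_2\le\hat z$. Choose $K>0$ such that $Y-KX$ takes the same value $c$ at $z_1$
and $z_2$.

Every critical point $z\in(0,\hat z]$ of $Y-KX$ is a strict local maximum.
Indeed, $Y'(z)>0$ forces $z<0.35$. If $z\le0.2$, then $X''>0$ by \eqref{eq:X},
while $Y''<0$. If $0.2\le z\le0.35$, then \eqref{eq:X} gives $X'\ge1.8$ and
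$r^3X''\ge-2.5s$. Thus $K=Y'/X'\le1.4\mu$, and by Table~\ref{tab},
$r^3(Y-KX)''\le(-4.4+3.5)\mu s<0$.

So $Y-KX$ is unimodal on $[0,\hat z]$, and $c\ge Y(0)$. Beyond $\hat z$ it is
smaller than $Y(0)$.
\end{proof}

\subsection{The density near the origin}

\begin{lemma}\label{lem:origin}
Let $5/7\le a\le0.804$. Then $F''(0)>0$, and the following hold.
\begin{enumerate}
\item[\rm(i)] $F'(0)F'''(0)<F''(0)^2$.
\item[\rm(ii)] If $a\le0.76$, then $F''(2/3)<0$, and $F^{(4)}<0$ on $[0,2/3]$.
\item[\rm(iii)] If $a\ge0.76$, then $F'''(0)>0>F'''(1/2)$,
$F''(0)F^{(4)}(0)<F'''(0)^2$, and $F^{(5)}<0$ on $[0,1/2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\pi(1-a)$. The sine in \eqref{eq:taylor} is $\sin(j+1)\delta$. Since
$\sin3\delta>0.43$, we have $F''(0)>0$.

For (ii) and (iii), replace $\sin(j+1)\delta+\epsilon_j$ by $1.06$ when $j\ge10$.
When $2\le j\le9$, replace $\epsilon_j$ by its bound $0.09$, $0.07$ or $0.06$.
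This gives an explicit series $\bar F$ with
$\frac\pi\mu F^{(k)}\le\bar F^{(k)}$ on $[0,\infty)$ for $k\ge2$. As functions of
$a$,
\begin{align*}
 \bar F''(2/3)&\le-0.06,&\bar F^{(4)}(2/3)&\le-0.5&&\text{on }[5/7,0.76],\\
 \bar F'''(1/2)&\le-0.8,&\bar F^{(5)}(1/2)&\le-13&&\text{on }[0.76,0.804].
\end{align*}
The four maxima are at $a=0.76$, $5/7$, $0.804$ and $0.76$. On the respective
ranges, the coefficients of $\bar F^{(4)}$ and $\bar F^{(5)}$ are first negative
and then nonnegative. So negativity at the endpoint implies negativity on the
whole interval. For $a\ge0.76$ we have $\sin4\delta>0.12$, whence $F'''(0)>0$.
Also $F^{(4)}(0)<0$ unless $a\ge0.796$. In that case $\frac\pi\mu F^{(j)}(0)$ is
at most $1.32$ for $j=2$, at least $1.13$ for $j=3$, and at most $0.76$ for
$j=4$. This proves (ii) and (iii).

The quotient $\Gamma(2a)\Gamma(4a)/\Gamma(3a)^2$ increases with $a$ and is below
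$1.4056$ at $a=0.804$. So (i) follows from
\begin{equation}\label{eq:ratio}
 1.4056\,\frac{(\sin2\delta+\epsilon_1)(\sin4\delta+\epsilon_3)}
 {(\sin3\delta+\epsilon_2)^2}<1 .
\end{equation}
For $\beta\ge0.135$, the bound in \eqref{eq:taylor} shows that the left side is
below $0.94$. It remains to treat $\beta_1\le\beta\le0.135$, where
$\beta_1=0.12189\ldots$ corresponds to $a=0.804$. At $\beta_1$, formula
\eqref{eq:eps} gives, each entry within $10^{-4}$,
\begin{equation}\label{eq:node}
 (\epsilon_j^0)_{j=1}^3=(0.0279,\,-0.0239,\,0.0152),\qquad
 (\epsilon_j^1)_{j=1}^3=(0.0021,\,0.0014,\,0.0011).
\end{equation}
Here the $p_m$ come from inverting the series of $V^\mu$, and the tails are
controlled by $p_m\ge0$ and $\sum p_m=\varepsilon$.

We claim that $|\dot\epsilon_j|\le1.9$ on $[\beta_1,0.135]$ for $j=1,2,3$. Here
$1.57\le n\le3.22$ and $\dot n=-2an$. In the integral for $\epsilon_j^0$, the
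logarithmic derivatives of $\sin\eta$, $e^{i\eta}+ye^{-i\eta}$ and $e^{-i\pi n}$
have moduli at most $7.1$, $2.7$ and $5.1n$. That of $(1+x)^{-n}$ is
\[
 2an\log(1+x)-\frac{nx}{1+x}(\log y-\pi\tan\pi\beta).
\]
Under the probability measure proportional to $(1+x)^{-n-1}dy$, the variable
$x/(1+x)$ has the beta law with parameters $(\mu,n+1-\mu)$. The logarithmic
moments of this law bound the mean moduli of the two terms by $1.7$ and $2.3$.
Therefore
\[
 |\dot\epsilon_j^0|\le(14+5.1n)\frac{\tan\eta}\pi\Big(\frac{u_*}n\Big)^\mu
 \le(1.1,\,0.91,\,0.82).
\]

In $\dot\epsilon_j^1$, the variation of $P$ contributes at most
$0.6n\|\dot P\|\le0.21n$. This is because $z_0^m|\binom{m\mu}n|$ is below $0.6$
for $m\le9$ and decreases afterwards. For the variation of $n$ and $w$, use the
circle $|\xi-1|=1$ as in Lemma~\ref{lem:taylor}. After an integration by parts,
the integrand is multiplied by
\[
 2an\log(\xi-1)+\frac{n\xi}{\xi-1}(\vartheta-\log w),
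\]
which has modulus at most $15n$. This contributes at most
$15nu_*\varepsilon\le0.1n$, and the claim follows.

Thus, with $t=1.9(\beta-\beta_1)$, the left side of \eqref{eq:ratio} is at most
\[
 1.4056\,\frac{(\sin2\delta+0.0302+t)(\sin4\delta+0.0165+t)}
 {(\sin3\delta-0.0227-t)^2}.
\]
This function decreases on $[\beta_1,0.135]$ and is below $0.999$ at $\beta_1$.
\end{proof}

\section{The sharp threshold for log-concavity}

Write $\kappa=\kappa_\beta=(\log F)''$. Since $F$ is a rescaling of $f_a$, the
latter is log-concave exactly when $\kappa\le0$.

\subsection{Monotonicity on the negative half-line}

\begin{lemma}\label{lem:kernel}
Let $x,\lambda>0$ and $\psi(\zeta)=(\partial_x+\lambda)^2k_x(\zeta)$. Then
$\psi\le0$ between any two points at which $\psi<0$.
\end{lemma}

\begin{proof}
By Zolotarev's duality \cite{Zol}, $\ml$ is proportional on $(0,\infty)$ to the
density of a spectrally negative $\alpha$-stable law. Extend it to $\mathbb R$
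accordingly. For $c>0$, the function $g_c(y)=e^{cy}\ml(y)$ is proportional to a
smooth infinitely divisible density with L\'evy density
$\Pi(y)=Ce^{cy}|y|^{-1-\alpha}\mathbf 1_{y<0}$. By \cite[Corollary 1.2]{Kwa}, if
$y\Pi(\pm y)$ are completely monotone on $(0,\infty)$, then the $j$th derivative
of such a density changes sign exactly $j$ times. So $g_c''$ has the sign word
$(+,-,+)$. Moreover, $g_c'$ is positive on the first convex part and negative on
the last.

Let $Q(y,c)=e^{-cy}g_c''(y)$. This is a convex quadratic in $c$, with derivative
$2e^{-cy}g_c'(y)$. The sign of $\psi(\zeta)$ is that of $Q(y,\lambda x/y)$ at
$y=x\zeta^{-a}$. Suppose that $y_1<y<y_2$, $c_1>c>c_2$ and $Q(y_i,c_i)<0$. If
$g_c'(y)\ge0$, then $g_c'(y_1)\ge0$, so $Q(y_1,c)\le Q(y_1,c_1)<0$. Then $y$ lies
in neither convex part of $g_c$, and $Q(y,c)\le0$. If $g_c'(y)\le0$, argue in the
same way with $y_2$.
\end{proof}

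\begin{proposition}[Monotonicity principle]\label{prop:left}
Let $0<\beta\le1/5$. Suppose that $\kappa\le0$ on $(-\infty,0]$. Then
$\dot\kappa<0$ at every zero of $\kappa$ in $(-\infty,0]$.
\end{proposition}

\begin{proof}
Let $h(x)=F(-x)$, and let the zero be $-x_0$. Put $\lambda=-h'(x_0)/h(x_0)$. It
is positive, because $h'(0)<0$ and $h$ is log-concave on $[0,\infty)$. Define
\[
 h_1=h'+\lambda h,\qquad \Lambda g=(\partial_x+\lambda)^2g(x_0).
\]
By log-concavity, $h_1\le0$ on $[x_0,\infty)$. It vanishes at $x_0$ to order at
least two, and at least three if $x_0>0$. It follows that $\Lambda h=0$ and
$\dot\kappa(-x_0)=\Lambda\dot h/h(x_0)$. We must show that $\Lambda\dot h<0$.

\smallskip\noindent\emph{Step 1: identities.}
Let $\cI^\gamma g(x)=\Gamma(\gamma)^{-1}\int_0^\infty y^{\gamma-1}g(x+y)\,dy$,
continued analytically in $\gamma$. Let
$\cJ=\partial_\gamma\cI^\gamma|_{\gamma=0}$. The Laplace transform of $k_x$ is
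$\tau^{a-1}e^{-x\tau^a}$, and $\cI^\gamma$ multiplies it by $\tau^{-a\gamma}$.
Hence $\cK I^\delta=\cI^{\alpha\delta}\cK$. Differentiating the transform in
$\tau$ and in $\beta$ gives
\begin{equation}\label{eq:ident}
\begin{gathered}
 \cK\big((1-\xi)\omega\big)=a\,\cI^{2\beta}(xh)
 =ax\,\cI^{2\beta}h+2a\beta\,\cI^{2\beta+1}h,\\
 \cK\big(\partial_\xi(\xi\omega)\big)=\cI^{-\alpha}h+a(xh)',\qquad
 \dot\cK\omega=2a(x\cJ h)' .
\end{gathered}
\end{equation}
These identities hold for $x>0$, and their right sides are smooth up to $x=0$.
Write $\langle g\rangle=\Lambda\cK(g\omega)$, so that $\langle1\rangle=0$. By
\eqref{eq:XY},
\begin{equation}\label{eq:key}
 \Lambda\dot h=(2a-\alpha\mu^2)\,\Lambda\cJ h+2a\,\Lambda(x\cJ h')
 +\langle Y\rangle .
\end{equation}
The coefficient $2a-\alpha\mu^2$ is positive, because $\alpha\mu\le7/6<\sqrt2$.

\smallskip\noindent\emph{Step 2: signs of the fractional terms.}
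Let $N(\gamma)=-\int_0^\infty y^{\gamma-1}h_1(x_0+y)\,dy>0$. It converges for
$\gamma>-2$, and for $\gamma>-3$ if $x_0>0$. By analytic continuation,
\begin{equation}\label{eq:N}
 \cI^\gamma h_1(x_0)=-\frac{N(\gamma)}{\Gamma(\gamma)},\qquad
 \Lambda\cI^\gamma h
 =-\frac{\lambda N(\gamma)+(1-\gamma)N(\gamma-1)}{\Gamma(\gamma)}
\end{equation}
within these ranges of convergence. Note also that
$\Lambda(xg)=x_0\Lambda g+2(g'+\lambda g)(x_0)$. Differentiating \eqref{eq:N} at
$\gamma=0$ and at $\gamma=-1$, we find
\begin{align*}
 \Lambda\cJ h&=-\lambda N(0)-N(-1)<0,\\
 \Lambda(x\cJ h')&=-x_0\big(\lambda N(-1)+2N(-2)\big)-2N(-1)<0 ,
\end{align*}
where the term with the factor $x_0$ is absent if $x_0=0$. By \eqref{eq:key}, it
remains to prove that $\langle Y\rangle\le0$.

We need two more signs. With $\gamma=2\beta\in(0,1)$, \eqref{eq:ident} and
\eqref{eq:N} give
\begin{equation}\label{eq:xi}
 \langle\xi\rangle=-ax_0\Lambda\cI^\gamma h
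 +a\,\frac{(2-\gamma)N(\gamma)+\lambda N(\gamma+1)}{\Gamma(\gamma)}>0 .
\end{equation}
If $x_0>0$, then $\Lambda(xh)'=0$. Since $\Gamma(-\alpha)>0$, we also get
\begin{equation}\label{eq:Xneg}
 \mu\langle X\rangle=\Lambda\cI^{-\alpha}h<0\qquad(x_0>0).
\end{equation}

\smallskip\noindent\emph{Step 3: the remainder.}
Suppose first that $x_0>0$. Then
$\langle g\rangle=\int_0^1\psi(1-\xi)\,\omega g\,d\xi$. By
Lemma~\ref{lem:kernel} and $\langle1\rangle=0$, there are $z_1<z_2$ such that the
weight $\psi\omega$ is nonpositive for $z_1<z<z_2$ and nonnegative outside
$[z_1,z_2]$.

If $Y(z_1)\ge Y(z_2)$, choose $K\ge0$ and $c$ so that $Y+K\xi-c$ vanishes at
$z_1$ and $z_2$. By Lemma~\ref{lem:Y}(i), its product with $\psi$ is nonpositive.
Hence $\langle Y\rangle\le-K\langle\xi\rangle\le0$ by \eqref{eq:xi}. If
$Y(z_1)<Y(z_2)$, then Lemma~\ref{lem:Y}(ii) and \eqref{eq:Xneg} give
$\langle Y\rangle\le K\langle X\rangle<0$ in the same way.

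Suppose finally that $x_0=0$. By Lemma~\ref{lem:Y}(i), there are $K>0$ and $c$
such that $g=Y+K\xi-c$ is nonpositive and vanishes to second order at $\xi=1$.
Dominated convergence as $x\downarrow0$ gives, with $\zeta=1-\xi$,
\[
 \langle g\rangle=\int_0^1\Big(\frac{\zeta^{-3a}}{\Gamma(1-3a)}
 -\frac{2\lambda\zeta^{-2a}}{\Gamma(1-2a)}
 +\frac{\lambda^2\zeta^{-a}}{\Gamma(1-a)}\Big)\omega g\,d\xi .
\]
For $2/3<a<1$ the bracket is a sum of three positive terms. So again
$\langle Y\rangle\le-K\langle\xi\rangle<0$.
\end{proof}

\subsection{The positive half-line}

\begin{proposition}\label{prop:right}
Let $5/7\le a\le0.804$. There is no $x_0>0$ with $F'(x_0)>0$ and
$\kappa(x_0)=\kappa'(x_0)=0$.
\end{proposition}

\begin{proof}
At such a point, $F^{(j)}(x_0)=\lambda^jF(x_0)$ for $j\le3$, with $\lambda>0$. By
Lemmas~\ref{lem:signs} and~\ref{lem:origin}, $x_0<2/3$ if $a\le0.76$, and
$x_0<1/2$ otherwise. On $[0,x_0]$ the function $F'''$ is decreasing in the first
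case, and concave with $F'''(0)>0$ in the second. So $F'''$, $F''$ and $F'$ are
positive on $[0,x_0]$.

We claim that $(F''')^2-F''F^{(4)}>0$ there. This is clear where $F^{(4)}\le0$.
The set where $F^{(4)}>0$ occurs only in the second case and is an initial
interval. On it, the function starts positive and has derivative
$F'''F^{(4)}-F''F^{(5)}>0$.

Thus $F'''/F''$ decreases to $\lambda$ on $[0,x_0]$. Consequently
$F''-\lambda F'$ increases to $0$. We obtain
$F''(0)/F'(0)<\lambda<F'''(0)/F''(0)$, which contradicts
Lemma~\ref{lem:origin}(i).
\end{proof}

\subsection{The transition}

We can now state and prove the main result.

\begin{theorem}[Sharp log-concavity threshold]\label{thm:main}
There is $a_c\in(5/7,\,0.80399]$ such that the following hold for $a\in(1/2,1)$.
\begin{enumerate}
\item If $a<a_c$, then $f_a$ and all sufficiently late rows are log-concave.
\item If $a=a_c$, then $f_a$ is log-concave, but no row with $n>2a/(1-a)$ is.
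\item If $a>a_c$, then $f_a$ is not log-concave, even on $(-\infty,0]$, and no
row with $n>2a/(1-a)$ is log-concave.
\end{enumerate}
In particular, $a_{\rm ev}=a_\star=a_c$.
\end{theorem}

\begin{proof}
We first reduce to a compact interval. Fix $\beta\le1/5$, let $v=f_a'/f_a$, and
take $c<C$ from Lemma~\ref{lem:ascents}(ii). Since $f_a$ decays faster than
exponentially, $v(x_1)>C$ for some $x_1$. Let $x_2$ be the first point after
$x_1$ at which $v=c/2$. By \eqref{eq:llt}, in a late row the ratio near $x_1$ is
larger than every member of an ascent, and the ratio near $x_2$ is smaller.
Moving outwards one index at a time, we see that there is no ascent to the left
of the first index or to the right of the second.

The same holds for nearby parameters. After rescaling by $\rho$ and enlarging
slightly, we get a compact \emph{window} with the following properties, valid for
all parameters near $\beta$. On the window $F'>0$. Outside it $\kappa\le0$, and
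late rows have no ascent.

Let $\beta_c$ be the infimum of the numbers $b>0$ such that $f_a$ is log-concave
for all $\beta\in[b,1/2)$. Put $a_c=1/(1+2\beta_c)$. By Lemma~\ref{lem:nine} and
\eqref{eq:llt}, $\beta_c\le1/5$.

\emph{Below $a_c$.} For $\beta\ge1/5$, use Lemma~\ref{lem:nine}. Let
$\beta_c<\beta<1/5$ and $a\le0.804$. A zero of $\kappa$ in the window is a
maximum of $\kappa$, so it is nonpositive by Proposition~\ref{prop:right}.
Proposition~\ref{prop:left} would then make $\kappa$ positive at that point for
slightly smaller $\beta$, against the definition of $\beta_c$. So $\kappa<0$ on
the window, and by \eqref{eq:llt} all late rows are log-concave. By
\cite[Proposition 4.3]{TV}, no even row with $n\ge20000$ is log-concave at
$a=0.80399$. Hence $a_c\le0.80399$, and statement 1 holds for all $a<a_c$.

\emph{The density at and above $a_c$.} By continuity, $\kappa_{\beta_c}\le0$. It
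has a zero in the window, since otherwise log-concavity would persist below
$\beta_c$. By Propositions~\ref{prop:right} and~\ref{prop:left}, the set
\[
 \mathcal S=\{\beta\in(0,\beta_c):\kappa_\beta\le0\text{ on }(-\infty,0]\}
\]
misses a left neighbourhood of $\beta_c$. It is closed in $(0,\beta_c)$. So if it
is nonempty, it has a greatest element $\beta'$. By
Proposition~\ref{prop:left}, $\dot\kappa<0$ at each nonpositive zero of
$\kappa_{\beta'}$. Joint continuity and compactness of the window then place all
slightly larger $\beta$ in $\mathcal S$, a contradiction. So $\mathcal S$ is
empty.

\emph{The rows at and above $a_c$.} Let $\beta\le\beta_c$. Suppose that a row
with $n>1/\beta=2a/(1-a)$ is log-concave. By Lemma~\ref{lem:ascents}(i), a later
row is strictly log-concave, and it remains so for slightly smaller $\beta$. For
that smaller parameter all subsequent rows are log-concave, and hence so is the
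density. This contradicts $\mathcal S=\emptyset$. Finally, this and
Lemma~\ref{lem:nine} show that $\beta_c<1/5$.
\end{proof}

\section{Numerical evidence on the threshold}

By Theorem~\ref{thm:main}, one log-concave row with $n>2a/(1-a)$, at one value of
$a$, implies $a<a_c$ and so settles all smaller parameters. Conversely, every
$a<a_c$ has such a row. The floating-point computation in \cite[Table 1]{TV}
therefore indicates $a_c>0.803$, although it is not certified. The quotient
$F(0)F''(0)/F'(0)^2$ is about $0.984$ at $a=0.8$ and about $1.0008$ at $a=0.804$.
Together these values suggest $a_c\approx0.8038$, a little below the estimate
$0.80399$ of \cite{TV}. We do not prove this approximation. The proved enclosure
is the one in Theorem~\ref{thm:main}.

\begin{remark}[Numerical inputs]\label{rem:inputs}
The proof uses the polynomial expansion in Lemma~\ref{lem:nine}, the six values
in \eqref{eq:node}, and the inequalities for explicit functions of one variable
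stated in Sections 3 and 4. These were evaluated directly from the displayed
formulas in decimal arithmetic; no machine certificate accompanies them. The only
computer-assisted result that we quote is \cite[Proposition 4.3]{TV}.
\end{remark}

\end{document}
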